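\documentclass[a4paper,conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\spark}{spark}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Sharp spark thresholds for compressed sensing with frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\ell^1$-synthesis method recovers all signals that are $k$-sparse in a
$d\times n$ dictionary $D$ exactly when the $m\times d$ sensing matrix $A$ has
the dictionary null space property ($D$-NSP). A theorem of Chen, Wang and Wang
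states that $D$-NSP, its strong version, and the ordinary null space property
of $AD$ coincide if $\spark(D)>d$. We prove that they coincide if
$\spark(D)>m+1$ in the real case, and if $\spark(D)>2m-k+1$ in the complex
case. Both thresholds are optimal whenever $m\ge C_0k\log(ed/k)$. In
particular, the full spark theorem is false over $\C$ without a restriction on
$m$. We also disprove the conjecture of the same authors that $D$-NSP implies
its strong version over $\C$. This implication does hold for almost every $A$.
For an arbitrary $A$, complex $D$-NSP gives H\"older stability under noise, and
the best exponent can be arbitrarily small.
\end{abstract}

\section{Introduction}

In compressed sensing, a vector over $\F=\R$ or $\C$ is reconstructed from a
small number of linear measurements, using the knowledge that it is
\emph{$k$-sparse}, that is, has at most $k$ nonzero entries. The standard
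decoder selects a vector of least $\ell^1$ norm that fits the data. For a
measurement matrix $B$, it recovers every $k$-sparse vector if and only if $B$
has the \emph{null space property of order $k$} ($k$-NSP) \cite{GN03,FR13}:
\[
\|v_T\|_1<\|v_{T^c}\|_1\qquad
\text{for all } v\in\ker B\setminus\{0\}\text{ and } |T|\le k.
\]
Here $v_T$ agrees with $v$ on $T$ and vanishes elsewhere.

Many signals become sparse only in a redundant frame, or \emph{dictionary}, by
which we mean a matrix $D\in\F^{d\times n}$ of rank $d$. Write $D\Sigma_k$ for
the set of signals $x_0=Dz_0$ with $z_0$ being $k$-sparse. Given
$A\in\F^{m\times d}$ and data $y$ with $\|y-Ax_0\|_2\le\epsilon$, the
\emph{$\ell^1$-synthesis method} finds
\begin{equation}\label{eq:P}
\hat z\in\arg\min_{z\in\F^n}\|z\|_1
\quad\text{subject to}\quad \|y-ADz\|_2\le\epsilon
\end{equation}
and returns $D\hat z$. Early guarantees \cite{RSV08} placed conditions on $AD$,
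and so recovered the coefficients $z_0$ together with the signal. The question
is whether the signal alone can be recovered under weaker conditions.

Chen, Wang and Wang \cite{CWW13} characterized noiseless recovery of all of
$D\Sigma_k$ by a property called $D$-NSP, and derived stability from a stronger
property, $D$-SNSP. Their main result \cite[Theorem IV.5]{CWW13} states that
both are equivalent to the NSP of $AD$ when $D$ has full spark. Recall that
$\spark(D)$ is the least support size of a nonzero vector in $\ker D$ (infinite
if there is none), and that full spark means $\spark(D)>d$. The journal version
\cite{CWW14} states this result over both fields. It also proves that $D$-NSP
and $D$-SNSP agree for every real dictionary \cite[Theorem 5.5]{CWW14}, and
conjectures the same for complex dictionaries.

The full spark theorem has since motivated the study of the NSP of $AD$ for
random $A$ \cite{CCL20,AK21}. M\"arz, Boyer, Kahn and Weiss \cite{MBKW20} point
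out that structured dictionaries often have many linear dependencies, ask when
signal and coefficient recovery differ, and determine sampling rates for
individual real signals. Chen \cite{Chen22} extends the null space properties
to real atomic norms. To our knowledge, the full spark hypothesis has not been
relaxed, and the complex conjecture has remained open.

\subsection{Overview and main results}

Throughout, $1\le k\le m<d$. With $\beta=\dim_\R\F$, define
\[
s_\F=\beta(m-k)+k+1=
\begin{cases} m+1, & \F=\R,\\ 2m-k+1, & \F=\C.\end{cases}
\]
Our main result, Theorem \ref{thm:main}, replaces full spark by
$\spark(D)>s_\F$. The required independence is thus governed by the number of
measurements, which is typically far below $d$. For the equivalence of
$D$-SNSP with the NSP of $AD$, the condition $\spark(D)>m+1$ suffices over both
fields.

Section \ref{sec:sharp} shows that these thresholds cannot be lowered even by
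one (Theorem \ref{thm:sharp}). It begins with a $10\times11$ dictionary that
refutes both the complex case of the full spark theorem and the conjecture of
\cite{CWW14}.

Section \ref{sec:stab} describes the stability that complex $D$-NSP does
provide. It implies $D$-SNSP for almost every $A$ (Theorem \ref{thm:ae}) and a
H\"older error bound for every $A$ (Theorem \ref{thm:holder}). No positive
exponent works for all $A$ and $D$, even when $k=2$
(Theorem \ref{thm:unstable}).

\section{A spark condition for the equivalence of $D$-NSP and NSP}

This section proves the main theorem. We first recall the two properties from
\cite{CWW13}.

\begin{definition}[$D$-NSP and $D$-SNSP]
The matrix $A$ is $k$-$D$-NSP if, for every $|T|\le k$ and every
$v\in\ker(AD)$ with $Dv\ne0$, some $u\in\ker D$ satisfies
\begin{equation}\label{eq:dnsp}
\|v_T+u\|_1<\|v_{T^c}\|_1 .
\end{equation}
It is $k$-$D$-SNSP if there is $c>0$ such that, for every $|T|\le k$ and every
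$v\in\ker(AD)$, some $u\in\ker D$ satisfies
\begin{equation}\label{eq:snsp}
\|v_{T^c}\|_1-\|v_T+u\|_1\ge c\|Dv\|_2 .
\end{equation}
\end{definition}

Shrinking $T$ cannot decrease the left side of \eqref{eq:snsp}. Hence these
properties, like $k$-NSP, need only be checked for $|T|=k$.

\begin{theorem}\label{thm:main}
Let $D\in\F^{d\times n}$ be a dictionary and $A\in\F^{m\times d}$. Consider the
conditions
\begin{itemize}
\item[(a)] $AD$ is $k$-NSP;
\item[(b)] $A$ is $k$-$D$-SNSP;
\item[(c)] $A$ is $k$-$D$-NSP.
\end{itemize}
If $\spark(D)>m+1$, then (a) and (b) are equivalent. If $\spark(D)>s_\F$, then
all three are equivalent.
\end{theorem}

The proof looks at a vector that violates the NSP of $AD$ as strongly as
possible. The next lemma shows that no choice of $u$ makes such a vector
satisfy \eqref{eq:dnsp}, and that it can be chosen with small support. The
support reduction is of the classical Carath\'eodory type; see \cite{KZVRM19}
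for a related description of the NSP by extreme points and vectors of minimal
support.

\begin{lemma}\label{lem:ext}
Let $B\in\F^{m\times n}$ and $|T|=k$. Suppose that the columns of $B$ indexed
by $T$ are independent, and that $\|v_T\|_1\ge\|v_{T^c}\|_1$ for some nonzero
$v\in\ker B$. Then
\[
\gamma=\max\{\|v_T\|_1:\ v\in\ker B,\ \|v_{T^c}\|_1=1\}
\]
exists, $\gamma\ge1$, and the following hold.
\begin{enumerate}
\item If $\supp z\subset T$ and $u\in\ker B$, then
$\|z+u\|_1\ge\gamma^{-1}\|z\|_1$.
\item Some maximizer has at most $s_\F$ nonzero entries.
\end{enumerate}
\end{lemma}

\begin{proof}
By independence, $v\mapsto\|v_{T^c}\|_1$ is a norm on $\ker B$. So the maximum
exists, and it is at least $1$ by hypothesis. Part 1 follows from
\[
\|z+u\|_1=\|z+u_T\|_1+\|u_{T^c}\|_1
\ge\gamma^{-1}\bigl(\|z+u_T\|_1+\|u_T\|_1\bigr)\ge\gamma^{-1}\|z\|_1 .
\]

For part 2, take a maximizer $v$ for which $S=\supp v\setminus T$ is as small
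as possible, and suppose that $|S|>\beta(m-k)+1$. Consider the vectors $w$
supported in $T\cup S$ with $w_T$ arbitrary and $w_j=\rho_jv_j$,
$\rho_j\in\R$, for $j\in S$. They form a real vector space of dimension
$\beta k+|S|>\beta m+1$. The conditions
\[
Bw=0,\qquad \sum_{j\in S}\rho_j|v_j|=0
\]
are $\beta m+1$ real linear equations, so they have a solution $w\neq0$ in this
space. By independence the $\rho_j$ are not all zero, and so they take both
signs. Therefore
\[
I=\{t\in\R:\ 1+t\rho_j\ge0\text{ for all }j\in S\}
\]
is a compact interval containing $0$, and $\|(v+tw)_{T^c}\|_1=1$ for $t\in I$.
The convex function $t\mapsto\|(v+tw)_T\|_1$ attains its maximum over $I$ at an
endpoint. At that endpoint $v+tw$ is again a maximizer, and it vanishes at an
index of $S$. This contradicts the choice of $v$. Hence
$|\supp v|\le k+|S|\le s_\F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
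If (a) holds, compactness of the unit sphere of $\ker(AD)$ gives
\eqref{eq:snsp} with $u=0$. Clearly (b) implies (c).

For the converses, note that $s_\F\ge m+1$. Assume that $\spark(D)>m+1$, that
(c) holds, and that the NSP of $B=AD$ fails on a set $T$ of size $k$. The
columns of $B$ indexed by $T$ are independent. Indeed, a nonzero $v\in\ker B$
supported in $T$ would have $Dv\ne0$, since $\spark(D)>k$, and would make the
right side of \eqref{eq:dnsp} zero.

Let $v$ be the maximizer in part 2 of Lemma \ref{lem:ext}. By part 1, every
$u\in\ker D\subset\ker B$ satisfies
\[
\|v_T+u\|_1\ge\gamma^{-1}\|v_T\|_1=1=\|v_{T^c}\|_1 .
\]
So (c) forces $Dv=0$, and $\spark(D)\le|\supp v|\le s_\F$. This proves that (c)
implies (a) when $\spark(D)>s_\F$.

Now assume in addition that (b) holds; we derive a contradiction. Since $Dv=0$,
the support of $v$ has more than $m+1$ elements. Any $m+1$ columns of $B$ are
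dependent, so there is a nonzero $w\in\ker B$ with $\supp w\subset\supp v$ and
$|\supp w|\le m+1$. The spark assumption gives $Dw\ne0$. For real $t$ put
$\phi(t)=\|(v+tw)_{T^c}\|_1$. By \eqref{eq:snsp} and part 1 of the lemma,
\[
\phi(t)-\gamma^{-1}\|v_T+tw_T\|_1\ge c|t|\,\|Dw\|_2 .
\]
We add the inequalities for $t$ and $-t$, a symmetrization borrowed from
\cite[Lemma IV.3]{CWW13}. Since
$\|v_T+tw_T\|_1+\|v_T-tw_T\|_1\ge2\gamma$ and $\phi(0)=1$, this gives
\[
\phi(t)+\phi(-t)-2\phi(0)\ge2c|t|\,\|Dw\|_2 .
\]
But $\phi$ is differentiable at $0$, because $\supp w\subset\supp v$. The left
side is therefore $o(|t|)$, a contradiction. Thus (b) implies (a) when
$\spark(D)>m+1$.
\end{proof}

\begin{remark}
Suppose that $D$ itself is not $k$-NSP, as happens for highly coherent
dictionaries. Then (a) fails for every $A$. By Theorem \ref{thm:main},
recovering all of $D\Sigma_k$ by $\ell^1$-synthesis requires
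$m\ge\spark(D)-1$ over $\R$, and $m\ge(\spark(D)+k-1)/2$ over $\C$.
\end{remark}

\begin{remark}
Theorem IV.5 of \cite{CWW13} lists a fourth condition, which asks for
\eqref{eq:dnsp} for every nonzero $v\in\ker(AD)$. This is equivalent to (a) for
every dictionary. It follows from (a) with $u=0$. Conversely, it makes any $k$
columns of $AD$ independent, and if (a) failed, a maximizer in Lemma
\ref{lem:ext} would violate it.
\end{remark}

\section{Admissible dictionaries and sharpness of the thresholds}
\label{sec:sharp}

Following \cite{CWW13}, call $D$ \emph{$k$-admissible} if some matrix with
fewer than $d$ rows is $k$-$D$-NSP. How large can the spark of an admissible
dictionary be if the dictionary is not $k$-NSP? We give a small example first
and then the general answer.

\subsection{A class of coherent admissible dictionaries of full spark}

\begin{proposition}\label{prop:ex}
Let $0<\eta\le2/9$ and $D=[I_{10},\ e_1+\eta(e_2+\dots+e_{10})]$. Let the
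kernel of $A\in\C^{9\times10}$ be spanned by $h=(0,1,\omega,\dots,\omega^8)$,
where $\omega=e^{2\pi i/9}$. Then $D$ has full spark and $A$ is $2$-$D$-NSP.
However, $AD$ is not $2$-NSP and $A$ is not $2$-$D$-SNSP.
\end{proposition}

\begin{proof}
The kernel of $D$ is spanned by $u=(1,\eta,\dots,\eta,-1)$, so $\spark(D)=11$.
This vector violates the NSP on $\{1,11\}$, since $2\ge9\eta$. As
$\spark(D)>m+1=10$, Theorem \ref{thm:main} shows that $A$ is not $2$-$D$-SNSP.

A vector $v\in\ker(AD)$ with $Dv\ne0$ has the form $v=au+b(h,0)$ with $b\ne0$.
Let $S=\{2,\dots,10\}$ and $L=\|v_S\|_1$. The entries on $S$ are
$a\eta+b\omega^j$, $0\le j\le8$. Their sum is $9a\eta$, and they do not lie on
a line, so $L>9\eta|a|$. Summing them against $\omega^{-j}$ gives $L\ge9|b|$.
Hence each has modulus less than $2L/9$.

Let $|T|=2$. If $T\subset S$, then $\|v_T\|_1<4L/9<\|v_{T^c}\|_1$. If $T$
contains exactly one of $1$ and $11$, then
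$\|v_T\|_1<|a|+2L/9<\|v_{T^c}\|_1$. If $T=\{1,11\}$, then
$\|v_T-au\|_1=9\eta|a|<L=\|v_{T^c}\|_1$.
\end{proof}

\begin{remark}
Proposition \ref{prop:ex} disproves the conjecture following
\cite[Theorem 5.5]{CWW14}. Since $\eta$ can be arbitrarily small, it also shows
that Theorems IV.2 and IV.5 of \cite{CWW13} fail over $\C$. The proof of
\cite[Lemma IV.3]{CWW13} uses the identity
$|\lambda+\mu|+|\lambda-\mu|=2|\lambda|$ for $|\mu|\le|\lambda|$, which requires
$\mu$ to be a real multiple of $\lambda$. The real full spark theorem is
unaffected, and is contained in Theorem \ref{thm:main}.
\end{remark}

\subsection{Dictionaries attaining the thresholds}

\begin{theorem}\label{thm:sharp}
Let $2k+2\le m<d$, and suppose that there is a $k$-NSP matrix
$G\in\F^{(m-2k-1)\times(d-2k)}$. For every integer $s$ with
\[
m+1\le s\le\min\{s_\F,\,d+1\}
\]
there are a dictionary $D\in\F^{d\times(d+1)}$ of spark $s$ and a $k$-$D$-NSP
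matrix $A\in\F^{m\times d}$ such that neither $D$ nor $AD$ is $k$-NSP. If
$s=m+1$, then $A$ can be taken to be $k$-$D$-SNSP. If $k\ge2$, the columns of
$D$ can also be taken to have unit length.
\end{theorem}

\begin{proof}
We construct the product $B=AD$ first and factor it afterwards. Partition
$\{1,\dots,d+1\}$ into sets $T,P,R$ of sizes $k$, $k+1$, $d-2k$. Choose
$R_1\subset R$ with $|R_1|=s-2k-1$, and put $S=P\cup R_1$, so that $|S|=s-k$.
We write $\one_J$ for the indicator vector of $J$, and identify $\F^{T^c}$ with
the vectors vanishing on $T$. For $\gamma\in\R$ and a matrix $H$ with $m-k$
rows and columns indexed by $T^c$, let $B(\gamma,H)$ be the $m\times(d+1)$
matrix of the system
\begin{equation}\label{eq:system}
v_i-\frac{\gamma}{k}\sum_{j\in S}v_j=0\quad(i\in T),\qquad Hv_{T^c}=0 .
\end{equation}

\emph{Step 1: a matrix whose NSP fails only on $T$.} Let $H_0$ consist of $k$
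rows saying that $v$ is constant on $P$, one row saying that
$\sum_{j\in R_1}v_j=0$, and the $m-2k-1$ rows of $Gv_R=0$. A vector
$v\in\ker B(1,H_0)$ equals $a/k$ on $T$ and $a/(k+1)$ on $P$ for some $a\in\F$.
If $|J|=k$ and $J\ne T$, then
\[
\|v_{J\cap(T\cup P)}\|_1\le\Bigl(\frac{k-1}{k}+\frac1{k+1}\Bigr)|a|
\le\frac12\|v_{T\cup P}\|_1,
\qquad
\|v_{J\cap R}\|_1\le\frac12\|v_R\|_1 .
\]
The first bound is strict if $a\ne0$, and the second if $v_R\ne0$. Hence
$B=B(1,H_0)$ satisfies
\begin{equation}\label{eq:other}
\|v_J\|_1<\|v_{J^c}\|_1\qquad
\text{for all }v\in\ker B\setminus\{0\},\ |J|=k,\ J\ne T .
\end{equation}
The same holds for every $B$ sufficiently close to $B(1,H_0)$. Otherwise a
limit of unit vectors violating \eqref{eq:other} would violate it for
$B(1,H_0)$.

\emph{Step 2: a perturbation.} Choose $p\in\R^{T^c}$ close to $\one_P/(k+1)$,
positive on $S$ and zero elsewhere, with $\sum_jp_j=1$. Since $H_0\one_P=0$,
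the matrix $H_1=H_0-(H_0p)\one_S^{\top}$ is close to $H_0$. It satisfies
$H_1p=0$.

Let $\K=\F$ if $s=m+1$, and $\K=\R$ otherwise. Let $Z$ be the space of vectors
in $\K^{T^c}$ that are supported in $S$ and have sum zero. In both cases
\[
\dim_\K Z=s-k-1\le\dim_\K\F^{m-k};
\]
this is where $s\le s_\F$ is used. As $p\notin Z$, some $\K$-linear map
$\K^{T^c}\to\F^{m-k}$ vanishes at $p$ and is injective on $Z$. It is given by a
matrix $E$ with entries in $\F$. Then $H=H_1+tE$ is injective on $Z$ for all
but finitely many real $t$, because in $\K$-bases some maximal minor of $H|_Z$
is a nonzero polynomial in $t$. For such $t$,
\begin{equation}\label{eq:line}
\{w\in\K^{T^c}:\ \supp w\subset S,\ Hw=0\}=\K p .
\end{equation}
Fix $p$, such a $t$, and $\gamma>1$ so that $B=B(\gamma,H)$ is close enough to
$B(1,H_0)$ to satisfy \eqref{eq:other}.

\emph{Step 3: the factorization.} The vector $u=(\gamma/k)\one_T+p$ lies in
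$\ker B$ and has exactly $s$ nonzero entries. Let $D$ be any $d\times(d+1)$
matrix with kernel $\F u$. Then $\spark(D)=s$, and $B=AD$ for some
$A\in\F^{m\times d}$. Since $\|u_T\|_1=\gamma>1=\|u_{T^c}\|_1$, neither $D$ nor
$AD$ is $k$-NSP.

For $k$-sets other than $T$, \eqref{eq:other} and compactness give
\eqref{eq:snsp}, and so \eqref{eq:dnsp}, using the zero vector of $\ker D$. For
$T$ itself, let $v\in\ker B$ and $a=\sum_{j\in S}v_j$. By \eqref{eq:system} we
have $v_T=au_T$, so
\begin{equation}\label{eq:chain}
\|v_T-au\|_1=|a|\le\|v_S\|_1\le\|v_{T^c}\|_1 .
\end{equation}
If both inequalities are equalities, then $v_{T^c}$ is a scalar multiple of a
nonnegative vector supported in $S$. Then \eqref{eq:line} gives $v_{T^c}=ap$,
so $v=au$ and $Dv=0$. This proves that $A$ is $k$-$D$-NSP.

Suppose that $s=m+1$. By \eqref{eq:chain},
$\|v_{T^c}\|_1-\|v_T-au\|_1\ge\|v_{R\setminus R_1}\|_1$. By \eqref{eq:line}
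with $\K=\F$, the right side is a seminorm on $\ker B$ that vanishes exactly on
$\F u$. So is $\|Dv\|_2$. The two seminorms are therefore equivalent, and $A$
is $k$-$D$-SNSP.

\emph{Step 4: unit columns.} If $k\ge2$, every index lies in a $k$-set other
than $T$. By \eqref{eq:other}, each of the $s$ positive entries of $u$ is then
less than the sum of the others. So there is a strictly convex plane polygon
with these side lengths. Triangulate it from one vertex, and rotate each
successive triangle about its diagonal into a new dimension. This produces a
closed polygon with the same side lengths whose edges span $\R^{s-1}$. Use the
unit vectors along its edges as the columns of $D$ indexed by $\supp u$, and
$e_s,\dots,e_d$ as the other columns. Then $Du=0$ and $D$ has rank $d$, so
$\ker D=\F u$.
\end{proof}

\begin{remark}
The hypotheses of Theorem \ref{thm:sharp} hold whenever
$C_0k\log(ed/k)\le m<d$, for an absolute constant $C_0$. Indeed, a real
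Gaussian matrix with $N$ columns and at least $Ck\log(eN/k)$ rows is $k$-NSP
with positive probability \cite[Chapter 9]{FR13}, and a real $k$-NSP matrix is
also $k$-NSP over $\C$ \cite{FG10}. Both thresholds of Theorem \ref{thm:main}
are thus optimal throughout the usual range of compressed sensing. In this
range, the complex full spark theorem is true if and only if $d>2m-k$.
\end{remark}

\section{Stability analysis in the complex case}\label{sec:stab}

Under $k$-$D$-SNSP, every solution of \eqref{eq:P} satisfies
\begin{equation}\label{eq:linear}
\|D\hat z-Dz_0\|_2\le C(\sigma_k(z_0)+\epsilon),
\end{equation}
where $\sigma_k(z_0)$ is the $\ell^1$ distance from $z_0$ to the $k$-sparse
vectors \cite[Theorem III.1]{CWW13}. This section asks how much of
\eqref{eq:linear} follows from $D$-NSP alone when $\F=\C$.

We use the norm $\|x\|_D=\min\{\|z\|_1:Dz=x\}$, as in \cite{MBKW20,Chen22}. The
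signals returned by \eqref{eq:P} are exactly the minimizers of $\|x\|_D$
subject to $\|y-Ax\|_2\le\epsilon$. So the characterization of noiseless
recovery in \cite[Theorem II.1]{CWW13} says that $A$ is $k$-$D$-NSP if and only
if
\begin{equation}\label{eq:gap}
g(x,h):=\|x+h\|_D-\|x\|_D>0\qquad
\text{for all }x\in D\Sigma_k,\ h\in\ker A\setminus\{0\}.
\end{equation}

We also use three facts of real algebraic geometry \cite[Chapter 2]{BCR98},
identifying $\C$ with $\R^2$. A set defined by polynomial inequalities, logical
operations and quantifiers is semialgebraic (Tarski--Seidenberg). A
semialgebraic set with empty interior has Lebesgue measure zero. If $f_1,f_2$
are continuous semialgebraic functions on a compact semialgebraic set and
$f_2$ vanishes wherever $f_1$ does, then $|f_2|^p\le C|f_1|$ for some $C$ and
some integer $p\ge1$ (the \L ojasiewicz inequality).

\subsection{Error bounds implied by $D$-NSP}

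The first result shows that the conjecture of \cite{CWW14} holds almost
everywhere. The idea of passing to the interior of the set of exact recovery
comes from Liu, Jin and Gu \cite{LJG13}, who used it for general sparsity
penalties in a basis.

\begin{theorem}\label{thm:ae}
Fix any dictionary $D\in\C^{d\times n}$. For almost every $A\in\C^{m\times d}$,
$k$-$D$-NSP is equivalent to $k$-$D$-SNSP. Consequently, if $\spark(D)>m+1$,
the three conditions of Theorem \ref{thm:main} are equivalent for almost
every $A$.
\end{theorem}

\begin{proof}
The set $\mathcal A$ of $k$-$D$-NSP matrices is semialgebraic. Hence
$\mathcal A\setminus\operatorname{int}\mathcal A$ is semialgebraic with empty
interior, and has measure zero. It suffices to show that every
$A\in\operatorname{int}\mathcal A$ is $k$-$D$-SNSP.

Choose $\eta\in(0,1)$ so that $A(I-M)\in\mathcal A$ whenever the operator norm
of $M$ is at most $\eta/(1-\eta)$. Let $x\in D\Sigma_k$ and
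$h\in\ker A\setminus\{0\}$. If $\|h'-h\|_2\le\eta\|h\|_2$, then
$M=(h'-h)(h')^*/\|h'\|_2^2$ obeys this bound and $A(I-M)h'=Ah=0$. So
\eqref{eq:gap} gives
\[
\|x+h'\|_D>\|x\|_D\qquad\text{whenever }\|h'-h\|_2\le\eta\|h\|_2 .
\]
The first inequality is false for $h'=-x$, so $\|x+h\|_2>\eta\|h\|_2$. Put
$\tau=\eta\|h\|_2/\|x+h\|_2<1$ and take $h'=h-\tau(x+h)$. We obtain
$(1-\tau)\|x+h\|_D>\|x\|_D$. Since $\|\cdot\|_2\le\|D\|\,\|\cdot\|_D$,
\[
g(x,h)\ge\tau\|x+h\|_D\ge c\|h\|_2,\qquad c=\eta/\|D\| .
\]
The bound $g(x,h)\ge c\|h\|_2$ is trivial for $h=0$. Given $v\in\ker(AD)$ and
$|T|\le k$, apply it to $x=-Dv_T$ and $h=Dv$:
\[
\|v_{T^c}\|_1\ge\|Dv_{T^c}\|_D\ge\|Dv_T\|_D+c\|Dv\|_2 .
\]
As $\|Dv_T\|_D=\|v_T+u\|_1$ for some $u\in\ker D$, this is \eqref{eq:snsp}.
\end{proof}

For the exceptional matrices a weaker bound remains.

\begin{theorem}\label{thm:holder}
If $A$ is $k$-$D$-NSP, there are $C>0$ and $\theta\in(0,1]$, depending only on
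$A$, $D$ and $k$, with the following property. If $z_0\in\C^n$,
$\|y-ADz_0\|_2\le\epsilon$ and $\delta=\sigma_k(z_0)+\epsilon$, then every
solution of \eqref{eq:P} satisfies
\[
\|D\hat z-Dz_0\|_2\le C\bigl(\delta+\delta^{\theta}\|z_0\|_1^{1-\theta}\bigr).
\]
\end{theorem}

\begin{proof}
The constant $C$ may change from line to line. The pairs
$(x,h)\in D\Sigma_k\times\ker A$ with $\|x\|_2+\|h\|_2=1$ form a compact
semialgebraic set. On it $g$ is continuous and semialgebraic, and by
\eqref{eq:gap} it vanishes only where $h=0$. The \L ojasiewicz inequality and
homogeneity give
\[
\|h\|_2^p\le C\,g(x,h)\,(\|x\|_2+\|h\|_2)^{p-1}
\]
on $D\Sigma_k\times\ker A$. Put $\theta=1/p$. Separating the cases
$\|h\|_2\ge\|x\|_2$ and $\|h\|_2<\|x\|_2$, we get
\begin{equation}\label{eq:loj}
\|h\|_2\le C\bigl(g(x,h)+g(x,h)^\theta\|x\|_2^{1-\theta}\bigr).
\end{equation}

Let $T$ index $k$ largest entries of $z_0$ in modulus. Put $x_0=Dz_0$ and
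$x=D(z_0)_T$, so that $\|x_0-x\|_D\le\delta$ and $\|x\|_2\le C\|z_0\|_1$. Write
$D\hat z-x=h+e$ with $h\in\ker A$ and $e\perp\ker A$. Then
$\|Ae\|_2\le2\epsilon+\|A(x_0-x)\|_2\le C\delta$, and hence
$\|e\|_2\le C\delta$. By minimality,
$\|D\hat z\|_D\le\|x_0\|_D\le\|x\|_D+\delta$, so
$g(x,h)\le\delta+\|e\|_D\le C\delta$. The theorem follows from \eqref{eq:loj}
and $D\hat z-x_0=h+e+(x-x_0)$.
\end{proof}

\subsection{A class of dictionaries with arbitrarily small exponent}

Complex $\ell^1$ minimization is a case of real group-sparse minimization. For
a single signal in that setting, Fadili, Nghia and Tran \cite{FNT21} showed
that a unique minimizer need not be sharp, yet is recovered with error
$O(\sqrt\epsilon)$. Nghia, Pham and Vo \cite{NPV24} showed that a linear rate
can hold without sharpness. So the failure of $D$-SNSP does not by itself rule
out \eqref{eq:linear}. The next theorem rules it out, together with every
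universal H\"older rate.

\begin{theorem}\label{thm:unstable}
Let $k\ge2$, $r\ge1$ and $d=2(k+1)^2r$. There are a dictionary
$D\in\C^{d\times(d+k)}$ and a $k$-$D$-NSP matrix $A\in\C^{(d-r)\times d}$ with
the following property. For each $0<\epsilon<3\sqrt d$ there are a $k$-sparse
$z_0$ with $\|z_0\|_1\le2kd$, and data $y$ with $\|y-ADz_0\|_2\le\epsilon$,
such that every solution of \eqref{eq:P} satisfies
\[
\|D\hat z-Dz_0\|_2\ge\Bigl(\frac{\epsilon}{3\sqrt d}\Bigr)^{1/(r+1)} .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: the construction.} Index the coordinates of $\C^d$ by triples
$(l,j,\nu)$ with $0\le l\le k$, $1\le j\le r$ and $1\le\nu\le2k+2$. For
$a\in\C^k$ and $\xi\in\C^r$, with $\xi_{r+1}=0$, define
\[
X(a)_{l,j,\nu}=\begin{cases}a_2+ia_1,&l=0,\\ a_l,&l\ge1,\end{cases}
\qquad
Y(\xi)_{l,j,\nu}=\begin{cases}(-1)^\nu(\xi_j+i\xi_{j+1}),&l=0,\\
(-1)^\nu\xi_j,&l\ge1.\end{cases}
\]
Let $A$ have orthonormal rows and kernel $Y(\C^r)$, and let
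\[
D=[I_d,\ X(e_1)/d,\ \dots,\ X(e_k)/d].
\]
Since $D$ contains $I_d$ and all its columns have $\ell^1$ norm at most $1$, we
have $\|\cdot\|_D=\|\cdot\|_1$. We will use the following fact twice.
\begin{quote}
$(*)$ If each entry of $Y(\xi)$ is a real multiple of the corresponding entry
of $X(a)$, then $\xi=0$.
\end{quote}
Indeed, suppose that $\xi_j$ is the last nonzero entry of $\xi$. Then $\xi_j$
is a real multiple of each of $a_1$, $a_2$ and $a_2+ia_1$. So $a_1/\xi_j$,
$a_2/\xi_j$ and $(a_2+ia_1)/\xi_j$ are all nonzero reals, which is impossible.

\emph{Step 2: $A$ is $k$-$D$-NSP.} We check \eqref{eq:gap}. Let $h=Y(\xi)\ne0$.
A signal in $D\Sigma_k$ has the form $x=X(a)+b$ with
$|\supp a|+|\supp b|\le k$. Pair each odd $\nu$ with $\nu+1$. This writes
$g(X(a),h)$ as a sum of terms $|\lambda+\mu|+|\lambda-\mu|-2|\lambda|$, where
$\lambda$ and $\mu$ are corresponding entries of $X(a)$ and $h$. Each term is
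nonnegative, and vanishes only if $\mu\in\R\lambda$. By $(*)$ the sum is
positive, which settles the case $b=0$.

If $b\ne0$, then $a_l=0$ for some $l\ge1$. The terms with this $l$ give
$g(X(a),h)\ge(2k+2)\|\xi\|_1$. For any $x$, the contribution
$|x_\alpha+h_\alpha|-|x_\alpha|$ of a coordinate $\alpha$ to $g(x,h)$ has
modulus at most $|h_\alpha|\le\|\xi\|_1$. Adding $b$ to $X(a)$ changes at most
$k$ contributions, each by at most $2\|\xi\|_1$. Hence
$g(x,h)\ge2\|\xi\|_1>0$.

\emph{Step 3: the signal and the data.} Define $t\in(0,1)$ and $\rho$ by
$\rho=t^{r+1}=\epsilon/(3\sqrt d)$. Put
\[
a=(t,1,\dots,1),\qquad x=X(a),\qquad x_0=(1+\rho)x .
\]
Then $x_0=Dz_0$ with $z_0=(0,d(1+\rho)a)$, which is $k$-sparse and has
$\|z_0\|_1\le2kd$. Let $w$ have entries $w_{0,r,\nu}=(-1)^\nu i\rho$ and vanish
elsewhere, and put
\[
x'=x+Y(t,t^2,\dots,t^r)+w .
\]
The entry of $x'$ at $(l,j,\nu)$ is $(1+it)(1+(-1)^\nu t^j)$ for $l=0$, is
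$t+(-1)^\nu t^j$ for $l=1$, and is $1+(-1)^\nu t^j$ for $l\ge2$. Each is a
nonnegative multiple of the corresponding entry of $x$. So the vector $q$ with
entries $x_\alpha/|x_\alpha|$ satisfies $\langle q,x\rangle=\|x\|_1$ and
$\langle q,x'\rangle=\|x'\|_1$.

The entries of $x$ and $q$ do not depend on $\nu$, so both vectors are
orthogonal to $w$ and to $\ker A$. In particular $A^*Aq=q$ and
$\|Aq\|_2=\sqrt d$. Set
\[
y=Ax'+\frac{\epsilon}{\sqrt d}Aq .
\]
Using $\|w\|_2^2\le d\rho^2$, $\|x\|_2^2\le2d$ and $\|x\|_1\ge d/2$, we find
\begin{align*}
\|y-Ax_0\|_2^2
&\le\Bigl\|w-\rho x+\frac{\epsilon}{\sqrt d}q\Bigr\|_2^2
=\|w\|_2^2+\rho^2\|x\|_2^2-\frac{2\epsilon\rho}{\sqrt d}\|x\|_1+\epsilon^2\\
&\le3d\rho^2-\epsilon\rho\sqrt d+\epsilon^2=\epsilon^2 .
\end{align*}

\emph{Step 4: the reconstruction.} The vector $(x',0)$ is feasible in
\eqref{eq:P}. For any solution $\hat z$, the signal $\hat x=D\hat z$ therefore
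satisfies
\[
\|x'\|_1\ge\|\hat z\|_1\ge\|\hat x\|_1\ge\re\langle q,\hat x\rangle
=\re\langle Aq,A\hat x\rangle
\ge\re\langle Aq,y\rangle-\epsilon\sqrt d=\|x'\|_1 .
\]
So equality holds throughout. Equality in the last, Cauchy--Schwarz, step gives
$A\hat x=y-\epsilon Aq/\sqrt d=Ax'$. The equality
$\|\hat x\|_1=\re\langle q,\hat x\rangle$ makes each entry of $\hat x$ a
nonnegative multiple of the corresponding entry of $x$. Applying $(*)$ to
$\hat x-x'\in\ker A$ gives $\hat x=x'$. At the coordinate $(1,1,1)$, the vector
$x'$ is $0$ and $x_0$ is $(1+\rho)t$. Hence $\|\hat x-x_0\|_2\ge t$.
\end{proof}

\begin{remark}
The dictionaries in Theorem \ref{thm:unstable} do not have full spark. By
Theorem \ref{thm:main}, $D$-NSP implies the linear bound \eqref{eq:linear}
whenever $\spark(D)>2m-k+1$. We do not know whether it does so for every
complex full spark dictionary with $d\le2m-k$.
\end{remark}

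\begin{thebibliography}{99}

\bibitem{AK21} P.~Abdalla and C.~K\"ummerle. Dictionary-sparse recovery from
heavy-tailed measurements. arXiv:2101.08298, 2021.

\bibitem{BCR98} J.~Bochnak, M.~Coste, and M.-F.~Roy. \emph{Real Algebraic
Geometry}. Springer, 1998.

\bibitem{CCL20} P.~Casazza, X.~Chen, and R.~Lynch. Preserving injectivity under
subgaussian mappings and its application to compressed sensing.
arXiv:1710.09972, 2017.

\bibitem{Chen22} X.~Chen. A unified recovery of structured signals using atomic
norm. arXiv:2207.06484, 2022.

\bibitem{CWW13} X.~Chen, H.~Wang, and R.~Wang. A null space property approach
to compressed sensing with frames. arXiv:1302.7074, 2013.

\bibitem{CWW14} X.~Chen, H.~Wang, and R.~Wang. A null space analysis of the
$\ell_1$-synthesis method in dictionary-based compressed sensing.
\emph{Appl. Comput. Harmon. Anal.}, 37, 2014. Numbering as in arXiv:1306.6399.

\bibitem{FNT21} J.~Fadili, T.~T.~A.~Nghia, and T.~T.~T.~Tran. Sharp, strong and
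unique minimizers for low complexity robust recovery. arXiv:2111.05444, 2021.

\bibitem{FG10} S.~Foucart and R.~Gribonval. Real versus complex null space
properties for sparse vector recovery. \emph{C. R. Acad. Sci. Paris, Ser. I},
348:863--865, 2010.

\bibitem{FR13} S.~Foucart and H.~Rauhut. \emph{A Mathematical Introduction to
Compressive Sensing}. Birkh\"auser, 2013.

\bibitem{GN03} R.~Gribonval and M.~Nielsen. Sparse representations in unions of
bases. \emph{IEEE Trans. Inform. Theory}, 49(12):3320--3325, 2003.

\bibitem{KZVRM19} M.~D.~Kaba, M.~Zhao, R.~Vidal, D.~P.~Robinson, and
E.~Mallada. Generalized nullspace property for structurally sparse signals.
Preprint, 2019.

\bibitem{LJG13} J.~Liu, J.~Jin, and Y.~Gu. Robustness of sparse recovery via
$F$-minimization: a topological viewpoint. arXiv:1301.0093, 2013.

\bibitem{MBKW20} M.~M\"arz, C.~Boyer, J.~Kahn, and P.~Weiss. Sampling rates for
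$\ell^1$-synthesis. arXiv:2004.07175, 2020.

\bibitem{NPV24} T.~T.~A.~Nghia, H.~N.~Pham, and N.~V.~Vo. Stable recovery of
regularized linear inverse problems. arXiv:2412.11313, 2024.

\bibitem{RSV08} H.~Rauhut, K.~Schnass, and P.~Vandergheynst. Compressed sensing
and redundant dictionaries. \emph{IEEE Trans. Inform. Theory},
54(5):2210--2219, 2008.

\end{thebibliography}

\end{document}
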